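\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\def\er{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\ve{\varepsilon}
\def\conv{\mathrm{conv}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the convex hull bound for ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lata{\l}a showed that, under a $4+\delta$ moment condition, the convex hull bound gives the right order of the expected
supremum of a canonical process over an ellipsoid, or over a linear image of an $\ell_q$-ball with $q\geq 2$.
We give a short self-contained proof of this theorem. It needs no concentration of quadratic forms, and the polytope
it produces depends on the random variables only through their variances and the moment exponent.
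\end{abstract}

\section{Statement of the problem}

Consider independent mean zero random variables $X_1,\ldots,X_n$ and the canonical process $X_t=\sum_i t_iX_i$,
$t\in\er^n$. Following \cite{La}, for a bounded set $T$ and a countable set $S$ in $\er^n$, both nonempty, put
\[
b_X(T):=\Ex\sup_{t\in T}X_t,\qquad
M_X(S):=\inf_{u>0}\Big[u+\sum_{s\in S}\Ex|X_s|I_{\{|X_s|\geq u\}}\Big].
\]
If $T\subset\conv(S)$, then $b_X(T)\leq\Ex\sup_{s\in S}|X_s|\leq M_X(S)$. Lata{\l}a \cite{La} asked when $S$ can be chosen
(after a translation of $T$) so that only a constant factor is lost in this estimate.

Such a choice is possible for every $T$ in the Gaussian case \cite{Ta}, in the Bernoulli case \cite{BeLa}, for symmetric
variables with suitably regular moments \cite{LaTk} and, by recent work of Hu, Wang and Wu \cite{HWW}, for symmetric
variables with log-concave tails. The main theorem of \cite{La} restricts the index set instead, and assumes only the
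$4+\delta$ moment condition
\begin{equation}
\label{eq:mom}
(\Ex|X_i|^r)^{1/r}\leq\lambda(\Ex X_i^2)^{1/2}<\infty,\qquad i=1,\ldots,n,
\end{equation}
where $r\in(4,8]$ and $\lambda\geq 1$. It says \cite[Sections 4.3 and 5]{La} that if $T$ is an ellipsoid or, more generally,
a linear image of $B_q^n$ with $2\leq q\leq\infty$, then some set $S$ satisfies
\begin{equation}
\label{eq:goal}
|S|\leq 10n^2,\qquad T\subset\conv(S),\qquad M_X(S)\leq C(r,\lambda)\,b_X(T).
\end{equation}
The purpose of this note is to prove \eqref{eq:goal} in a simpler way.

The only earlier proof we know is the one in \cite{La}. It covers the ball of a subspace $E$ by a randomly rotated polytope
of Kochol \cite{Ko} and averages the truncated moments over the rotation with $X$ fixed. This calls for a bound on spherical
caps and for concentration of the quadratic form $|P_EX|^2$, which is derived from Rosenthal's inequality and
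hypercontractivity. The axes of an ellipsoid are then grouped by length, and the corresponding polytopes are combined with
suitable weights.

We keep from \cite{La} the rotated polytopes, built from blocks of logarithmic dimension, and the ellipsoid that encloses an
image of $B_q^n$. However, we use the rotation only to make the $\ell_r$-norms of the vertices small, a task in which $X$
plays no part. Each vertex is then handled by an elementary inequality for a single linear form, and the four tools listed
above are not needed. Summation by parts replaces the grouping by length and the choice of weights.

\medskip

\noindent
\textbf{Notation.} The exponent $r\in(4,8]$ is fixed throughout. For a vector $t$ we write $\|t\|_p$ for its $\ell_p$-norm
and $|t|=\|t\|_2$; the unit ball of $\ell_p^n$ is $B_p^n$. The cardinality of a set $S$ is $|S|$, and $P_E$ is the orthogonal
projection onto a subspace $E$. Constants $C$ are absolute, constants $C(r)$ depend on $r$ alone, and both may change from
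line to line. Note that $M_X(aS)=M_{aX}(S)=aM_X(S)$ for $a>0$.

\medskip

\noindent
\textbf{Organization of the paper.} Section \ref{sec:forms} contains the estimate for one linear form. In Section
\ref{sec:ell} we construct the polytopes, first for balls and then for ellipsoids. Section \ref{sec:Bq} completes the proof
of \eqref{eq:goal}, for all $q$ at once. The last section comments on the scope of the argument.

\section{Truncated moments of linear forms}
\label{sec:forms}

The following lemma is an integrated inequality of Fuk--Nagaev type \cite{FN}. The idea of comparing $y$ with the logarithm
of a quadratic polynomial is borrowed from Catoni \cite{Ca}.

\begin{lem}
\label{lem:tail}
Let $X_1,\ldots,X_n$ be independent, with $\Ex X_i=0$ and $\Ex|X_i|^r\leq 1$. Then for $t\in\er^n$ and $u>0$,
\[
\Ex|X_t|I_{\{|X_t|\geq 2u\}}\leq 4\big(e^{|t|^2-u}+\|t\|_r^r\big).
\]
\end{lem}

\begin{proof}
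Every real $y$ satisfies $1+y+y^2>0$ and
\[
y\leq\log(1+y+y^2)+|y|^r.
\]
Indeed, for $|y|\leq 1$ we have $e^y\leq 1+y+y^2$, while for $|y|\geq 1$ the logarithm is nonnegative and $y\leq|y|^r$.
Put $Z:=\prod_i(1+t_iX_i+t_i^2X_i^2)$. Summing over $y=t_iX_i$ gives
\[
(X_t-u)_+\leq(\log Z-u)_++\sum_i|t_iX_i|^r\leq e^{-u}Z+\sum_i|t_iX_i|^r.
\]
By independence $\Ex Z=\prod_i(1+t_i^2\Ex X_i^2)\leq e^{|t|^2}$, so $\Ex(X_t-u)_+\leq e^{|t|^2-u}+\|t\|_r^r$.
The same holds for $-t$, and $|x|I_{\{|x|\geq 2u\}}\leq 2(x-u)_++2(-x-u)_+$.
\end{proof}

\section{Euclidean balls and ellipsoids}
\label{sec:ell}

We express inclusions through support functions: for a finite set $S$, we have $T\subset\conv(S)$ if and only if
$\sup_{t\in T}\langle t,x\rangle\leq\max_{s\in S}\langle s,x\rangle$ for all $x$.

\subsection{Balls}

Lemma \ref{lem:tail} suggests looking for vertices that are small both in $\ell_2$ and in $\ell_r$. A variant of the
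construction in \cite{Ko} takes care of the first norm, and a rotation takes care of the second.

\begin{lem}
\label{lem:ball}
Let $E\subset\er^n$ be a subspace of dimension $m$ and let $k\in\{1,\ldots,m\}$. There is a set $W$ of at most $3^km$ unit
vectors such that
\begin{equation}
\label{eq:cover}
\frac{|P_Ex|}{\sqrt m}\leq\frac{2}{\sqrt k}\max_{w\in W}\langle w,x\rangle\quad\mbox{for all }x\in\er^n
\end{equation}
and $\sum_{w\in W}\|w\|_r^r\leq C\,3^km^{2-r/2}$.
\end{lem}

\begin{proof}
Take an orthonormal basis $v_1,\ldots,v_m$ of $E$ and let $F_j:=\mathrm{span}\{v_{j+1},\ldots,v_{j+k}\}$, $1\leq j\leq m$,
with indices modulo $m$. Let $N_j$ be a maximal $1$-separated subset of the unit sphere of $F_j$. Comparing the volumes of
balls of radii $1/2$ and $3/2$ gives $|N_j|\leq 3^k$. By maximality, each unit vector $v\in F_j$ has $|v-w|\leq 1$, that is
$\langle w,v\rangle\geq 1/2$, for some $w\in N_j$. Since $\sum_j|P_{F_j}x|^2=k|P_Ex|^2$, the set $W_0:=\bigcup_jN_j$ satisfies
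\[
2\max_{w\in W_0}\langle w,x\rangle\geq\max_j|P_{F_j}x|\geq\sqrt{k/m}\,|P_Ex|.
\]
Thus \eqref{eq:cover} holds for $W_0$, and hence for $UW_0$ whenever $U$ is an orthogonal map of $E$.

Let $G$ be a standard Gaussian vector in $E$. Its direction $\theta=G/|G|$ is uniform on the unit sphere of $E$ and
independent of $|G|$, and $\Ex|G|^r\geq m^{r/2}$ by Jensen's inequality. The $i$-th coordinate of $G$ in $\er^n$ has
variance $|P_Ee_i|^2\leq 1$, so
\[
m^{r/2}\,\Ex\|\theta\|_r^r\leq\Ex\|G\|_r^r\leq C\sum_{i=1}^n|P_Ee_i|^r\leq C\sum_{i=1}^n|P_Ee_i|^2=Cm.
\]
If $U$ is uniformly distributed on $O(E)$, then each $Uw$, $w\in W_0$, has the law of $\theta$. Therefore
$\Ex\sum_{w\in W_0}\|Uw\|_r^r\leq 3^km\cdot Cm^{1-r/2}$, and $W=UW_0$ works for some $U$.
\end{proof}

\subsection{Ellipsoids}

The support function of a (possibly degenerate) ellipsoid has the form $\langle Qx,x\rangle^{1/2}$ with $Q$ positive
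semidefinite. We cover the ellipsoid by applying Lemma \ref{lem:ball} to the spans of its $n,n/2,n/4,\ldots$ longest axes.

\begin{prop}
\label{prop:ell}
Let $Q$ be a symmetric positive semidefinite $n\times n$ matrix of trace one. There is a set $S\subset\er^n$ with
$|S|\leq 6n^{r/4}$ such that
\begin{equation}
\label{eq:coverell}
\langle Qx,x\rangle^{1/2}\leq\max_{s\in S}\langle s,x\rangle\quad\mbox{for all }x\in\er^n
\end{equation}
and $M_X(S)\leq C(r)$ for all independent $X_1,\ldots,X_n$ with $\Ex X_i=0$ and $\Ex|X_i|^r\leq 1$.
\end{prop}

\begin{proof}
Let $a_1\geq\ldots\geq a_n$ be the eigenvalues of $Q$, let $a_{n+1}:=0$, and let $E_l$ be the span of the first $l$ vectors
of a corresponding orthonormal eigenbasis. Then
\[
Q=\sum_{l=1}^n(a_l-a_{l+1})P_{E_l}\quad\mbox{and}\quad\sum_{l=1}^nl(a_l-a_{l+1})=1,
\]
so $Q$ is a convex combination of the matrices $P_{E_l}/l$. Put $D:=\{\lfloor n/2^j\rfloor\colon\ 0\leq j\leq\log_2n\}$.
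For each $l\leq n$ there is $m\in D$ with $l\leq m<2l$, and therefore
\begin{equation}
\label{eq:abel}
\langle Qx,x\rangle\leq\max_{l\leq n}\frac{|P_{E_l}x|^2}{l}\leq 2\max_{m\in D}\frac{|P_{E_m}x|^2}{m}.
\end{equation}

Write $r=4+4\ve$, where $0<\ve\leq 1$. For $m\in D$ let $k_m:=1+\lfloor\ve\log_3m\rfloor$, so that $k_m\leq m$ and
$m^\ve\leq 3^{k_m}\leq 3m^\ve$. Lemma \ref{lem:ball}, applied to $E_m$ and $k_m$, gives a set $W_m$ with
\begin{equation}
\label{eq:Wm}
|W_m|\leq 3m^{1+\ve},\qquad\sum_{w\in W_m}\|w\|_r^r\leq Cm^{-\ve}.
\end{equation}
Define
\[
S_m:=k_m^{-1/2}W_m,\qquad S:=3\bigcup_{m\in D}S_m.
\]
Since $2\sqrt2\leq 3$, inequality \eqref{eq:coverell} follows from \eqref{eq:abel} and \eqref{eq:cover}. Moreover,
$|S|\leq 3n^\ve\sum_{m\in D}m\leq 6n^{r/4}$.

Set $u:=1+(3\log 3)/\ve$, fix $m\in D$ and write $k=k_m$. Then $e^{k-ku}=3^{-3k/\ve}\leq m^{-3}$. For
$s=w/\sqrt k\in S_m$ we use Lemma \ref{lem:tail} with $t=ks=\sqrt k\,w$ and with $ku$ in place of $u$, and obtain
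\[
\Ex|X_s|I_{\{|X_s|\geq 2u\}}\leq\frac4k\big(e^{k-ku}+k^{r/2}\|w\|_r^r\big)\leq 4m^{-3}+4k^3\|w\|_r^r.
\]
By \eqref{eq:Wm}, the sum of these terms over $S_m$ is at most $12m^{-1}+Ck_m^3m^{-\ve}\leq C(r)m^{-\ve/2}$. Consecutive
elements of $D$ differ by a factor of at least two, so
\[
\frac13M_X(S)\leq 2u+C(r)\sum_{m\in D}m^{-\ve/2}\leq 2u+C(r)\sum_{j\geq 0}2^{-j\ve/2}\leq C(r).\qedhere
\]
\end{proof}

\section{Linear images of $\ell_q$-balls, $2\leq q\leq\infty$}
\label{sec:Bq}

We are ready to prove Lata{\l}a's theorem. The statement below contains \eqref{eq:goal}, because $6n^{r/4}\leq 10n^2$.
Ellipsoids correspond to $q=2$.

\begin{thm}
\label{thm:main}
Assume that $X_1,\ldots,X_n$ are independent, have mean zero and satisfy \eqref{eq:mom}. Let $A$ be an $n\times N$ matrix,
$2\leq q\leq\infty$ and $T=AB_q^N$. Then there is a set $S\subset\er^n$ with
\[
|S|\leq 6n^{r/4},\qquad T\subset\conv(S),\qquad M_X(S)\leq C(r)\lambda^3\,b_X(T).
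\]
\end{thm}

\begin{proof}
Dividing $X_i$ by its standard deviation and multiplying the $i$-th row of $A$ by the same number, we may assume that
$\Ex X_i^2=1$ (for variables that vanish a.s.\ see Remark \ref{rem:zero}). If $A=0$, take $S=\{0\}$. Otherwise let
$p\in[1,2]$ satisfy $1/p+1/q=1$ and write the nonzero columns of $A$ as $\mu_j^{1/p}v_j$, where $\mu_j>0$ and $|v_j|=1$.
After rescaling $A$ we have $\sum_j\mu_j=1$. The support function of $T$ equals
$\|A^Tx\|_p=(\sum_j\mu_j|\langle v_j,x\rangle|^p)^{1/p}$, so Jensen's inequality gives
\begin{equation}
\label{eq:means}
\sum_j\mu_j|\langle v_j,x\rangle|\leq\sup_{t\in T}\langle t,x\rangle
\leq\Big(\sum_j\mu_j\langle v_j,x\rangle^2\Big)^{1/2}.
\end{equation}

Let $S$ be the set given by Proposition \ref{prop:ell} for the matrix $Q:=\sum_j\mu_jv_jv_j^T$, whose trace is one. The upper
bound in \eqref{eq:means} shows that $T\subset\conv(S)$, and $M_X(S)=\lambda M_{X/\lambda}(S)\leq C(r)\lambda$.

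It remains to bound $b_X(T)$ from below. For a unit vector $t$,
\[
\Ex X_t^4=\sum_it_i^4\,\Ex X_i^4+3\sum_{i\neq l}t_i^2t_l^2\leq 3\lambda^4,
\]
and $1=\Ex X_t^2\leq(\Ex|X_t|)^{2/3}(\Ex X_t^4)^{1/3}$ by H\"older's inequality. Hence $\Ex|X_t|\geq 1/(\sqrt3\lambda^2)$, and
the lower bound in \eqref{eq:means} yields $b_X(T)\geq 1/(\sqrt3\lambda^2)$.
\end{proof}

\begin{rem}
\label{rem:zero}
Suppose that exactly $d\geq 1$ of the variables vanish a.s., and split $\er^n=\er^{n-d}\oplus\er^d$ accordingly. Let $S'$ be
the set constructed above for the projection of $T$ onto $\er^{n-d}$ (with $S'=\{0\}$ if $d=n$). Let $V$ consist of the $d+1$
vertices of a simplex in $\er^d$ containing the other projection of $T$. Then $S=2(S'\cup V)$ has at most $6n^{r/4}$ points,
$T\subset\conv(S)$ and $M_X(S)=2M_X(S')$, so the theorem holds in this case too.
\end{rem}

\section{Final remarks and questions}

We close with three comments on the scope of the proof.

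\begin{itemize}
\item The set $S$ in Theorem \ref{thm:main} is built from $A$, $q$, $r$ and the variances of the $X_i$. One polytope therefore
serves all distributions with these variances that satisfy \eqref{eq:mom}. In \cite{La} the rotations are selected for a given
law of $X$.

\item The assumption $r>4$ enters through a single count. In dimension $m$ we use slightly more than $m$ unit vectors, and the
average of $\|w\|_r^r$ over the rotation is at most $Cm^{1-r/2}$ for each of them. The product $m^{2-r/2}$ decays exactly when
$r>4$.

\item Lata{\l}a \cite{La} also asked about the balls $B_q^n$ with $1<q<2$, and about arbitrary index sets for heavy-tailed
variables. Our argument does not address these questions; in particular, the upper bound in \eqref{eq:means} fails for $q<2$.
For heavy-tailed Weibull variables and general $T$, Hu and Wang \cite{HW} disproved the version of the convex hull bound in
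which the size of $S=\{s_1,s_2,\ldots\}$ is measured by $\sup_j\|X_{s_j}\|_{L_{\log(j+2)}}$.
\end{itemize}

\end{document}
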